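\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\def\SL{\mathsf{SL}}
\def\GL{\mathsf{GL}}
\def\sst{\mathrm{ss}}
\def\cEnd{\mathcal{E}\mathit{nd}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\bC{\mathbb{C}}
\def\bG{\mathbb{G}}
\def\bH{\mathbb{H}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}

\begin{document}

\title[Modifications and the middle cohomology of Higgs moduli]
{On moving modifications and the middle cohomology of moduli of Higgs~bundles}
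\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'{\i}a-Prada, Heinloth and Schmitt proved that tensoring with an $n$-torsion
line bundle induces the identity on the middle cohomology of the moduli space of
Higgs bundles of rank $n$ with fixed determinant of degree prime to $n$. We give a
short proof of this theorem, valid in every characteristic not dividing $n$. We
write a nilpotent Higgs bundle as a modification of one whose Higgs field is locally
a constant matrix, and we move the points of the modification along the curve. The
resulting curves in the nilpotent cone show that each irreducible component is
preserved, without any description of the components.
\end{abstract}

\maketitle

Let $C$ be a smooth projective curve and let $M$ be the moduli space of semistable
Higgs bundles of rank $n$ on $C$ with trace-free Higgs field and fixed determinant
of degree $d$. The finite group $\Gamma=\Pic^0(C)[n]$ acts on $M$ by tensor product.
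In answer to a question of Hausel, Garc\'{\i}a-Prada, Heinloth and Schmitt
\cite[Theorem 1]{GHS} showed that for $(n,d)=1$ the induced action on
$H^{\dim M}(M)$ is trivial. The purpose of this article is to give a simpler proof
of this result, under the same hypotheses (Theorem \ref{Main} in
\S\ref{Application}). The formula for the motive in rank $4$ that is also found in
\cite{GHS} is a separate computation, which we do not treat.

The middle cohomology of $M$ has a basis indexed by the irreducible components of
the nilpotent cone $\Lambda\subset M$. What we prove is that, for arbitrary $d$ and
all $\gamma\in\Gamma$, the element $\gamma^d$ maps every component of $\Lambda$ to
itself (Proposition \ref{Components}).

Here is the idea. By the Jordan normal form over the function field, a nilpotent
Higgs bundle $\cE$ embeds into a Higgs bundle $\cF$ of the same rank whose degree is
divisible by $n$ and whose Higgs field is locally a constant matrix. Let $m_x$ be
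the length of $\cF/\cE$ at a point $x$. Since $\cF$ looks the same at all points, we
can move the modification at $x$ to a variable point $y$. This multiplies the
determinant by $\cO(x-y)^{m_x}$, and we correct this with an $n$-th root of
$\cO(y-x)$. These roots form a \emph{connected} cover of $C$, so we obtain an
irreducible curve in $\Lambda$ through $\cE$ and all of the
$\cE\otimes\gamma^{m_x}$. Taking for $\cE$ a general point of a component, we see
that $\gamma^{m_x}$ preserves that component. Finally $\sum_x m_x\equiv -d \bmod n$.

Let us compare this with earlier work. The proof in \cite{GHS} passes to the fixed
points of the $\bG_m$-action, which are moduli spaces of chains. It stratifies the
stack of all chains, uses the vanishing of an $\mathrm{Ext}^2$-group to build the
strata from vector bundle stacks and Hecke stacks over stacks of bundles, and factors
the determinant map through a product of Picard varieties. The fibers are then shown
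to be connected by computing the greatest common divisor of the exponents that occur.
Our congruence for $\sum m_x$ descends from that last step. We need none of the
preceding ones, since we only construct curves through one point of each component.
For the same reason we do not use the later classifications of the components for
$\GL_n$ \cite{BGGH,Bozec}. Other degrees of the cohomology have been studied with
much heavier tools. Hausel and Pauly \cite{HP} proved that $\Gamma$ acts trivially
in low degrees. The conjecture of Hausel and Thaddeus \cite{HT}, which expresses the
non-invariant part through fixed loci of $\Gamma$, was proved by $p$-adic
integration \cite{GWZ} and by support theorems and vanishing cycles \cite{MS}. None
of these results enter here.

Our ingredients also have predecessors. The view of a nilpotent endomorphism as a
generic Jordan type together with local data at finitely many points underlies
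Mellit's factorization formula \cite{Mellit}. Transporting a modification by means
of a local coordinate is the usual way to trivialize the Beilinson--Drinfeld
Grassmannian \cite{BD} over the curve. Covers pulled back from multiplication by $n$
on the Jacobian describe the chains of line bundles in \cite[\S7]{Hitchin} and
\cite[\S10]{HT}, and Seroux \cite{Seroux} uses them to count the generically regular
components of the nilpotent cone. Our contribution is to combine these ideas into an
argument that treats all Jordan types at once.

The article is organized as follows. Section \ref{Recollection} recalls the standard
passage from the middle cohomology to the components of $\Lambda$. In Section
\ref{Ingredients} we construct $\cF$ and move the modifications. Section
\ref{Application} contains the proof of the theorem.

\medskip
\noindent{\bf Notations:}
We fix $n\geq1$ and a field $k$ whose characteristic does not divide $n$. The curve
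$C$ is smooth, projective and geometrically connected of genus $g$, its canonical
bundle is $\Omega$, and $L$ is a line bundle of degree $d$ on $C$. We write $H^*$
for rational singular cohomology if $k=\bC$, and otherwise for geometric \'etale
cohomology with coefficients in $\bQ_\ell$, where $\ell$ is invertible in $k$. We may
therefore take $k$ to be algebraically closed, and points will be closed points.
Since $\Gamma$ is trivial for $g=0$, we assume $g\geq1$.

\tableofcontents

\section{Recollection on the nilpotent cone}\label{Recollection}

By a {\em Higgs bundle} $(\cE,\theta)$ we mean a vector bundle $\cE$ on $C$ with an
$\cO_C$-linear map $\theta\colon\cE\to\cE\otimes\Omega$. A {\em Higgs subsheaf} is a
subsheaf $\cE'\subset\cE$ with $\theta(\cE')\subset\cE'\otimes\Omega$, and
$(\cE,\theta)$ is {\em semistable} if no non-zero Higgs subsheaf has larger slope
than $\cE$. Semistability is open in families and is unaffected by tensoring with a
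line bundle. We often omit $\theta$ from the notation.

Let $\cM_n^{L,\sst}$ be the stack of semistable Higgs bundles of rank $n$ with
$\tr\theta=0$, equipped with an isomorphism $\det\cE\cong L$. Let $M$ be the
corresponding closed subvariety of Nitsure's quasi-projective moduli space
\cite{Nitsure}. The characteristic polynomial defines the Hitchin map
$$h\colon M\to\cA:=\bigoplus_{i=2}^n H^0(C,\Omega^i),$$
which is proper \cite{Nitsure}. The projective variety $\Lambda:=h^{-1}(0)$ is the
{\em nilpotent cone}. Its points are the classes of those $(\cE,\theta)$ for which
$\theta$ is nilpotent. The action
$\gamma\cdot(\cE,\theta)=(\cE\otimes\gamma,\theta\otimes1)$ of $\Gamma$ preserves
$\Lambda$.

Suppose for the rest of this section that $(n,d)=1$. Then $M$ is smooth of dimension
$2N$, where $N:=(n^2-1)(g-1)$. The map $\cM_n^{L,\sst}\to M$ is a $\mu_n$-gerbe, so
it induces a $\Gamma$-equivariant isomorphism on $H^*$. The following description of
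the middle cohomology is well known (see, e.g., \cite[\S1.1]{Heinloth}). We recall
the argument in order to make clear that it applies in our generality.

\begin{proposition}\label{Middle}
The representation of\/ $\Gamma$ on $H^{2N}(M)$ is the permutation representation on
the set of $N$-dimensional irreducible components of $\Lambda$.
\end{proposition}

\begin{proof}
Let $\bG_m$ act on $M$ by scaling $\theta$. Then $h$ is equivariant for a linear
action on $\cA$ with positive weights. For such an action the cohomology of an
equivariant constructible complex on $\cA$ restricts isomorphically to that of its
stalk at $0$ (the contraction lemma, see \cite{Springer}). Applying this to the
direct image of the constant sheaf under $h$ and using proper base change, we find
that the restriction $H^*(M)\to H^*(\Lambda)$ is an isomorphism.

Next we need Laumon's bound $\dim\Lambda\leq N$ \cite{Laumon}, which can be seen as
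follows. The tangent space of $M$ at $(\cE,\theta)$ is
$\bH^1(C,\cEnd_0(\cE)\to\cEnd_0(\cE)\otimes\Omega)$, where $\cEnd_0$ denotes
trace-free endomorphisms. Since $n$ is invertible in $k$, the trace form and Serre
duality define a perfect pairing on this space. At a fixed point of $\bG_m$ it pairs
the weights $w$ and $1-w$, so the part of weight $\leq0$ has dimension $N$. By the
Bia\l ynicki-Birula theorem (\cite[Theorem 4.1]{BB}, \cite[Theorem 5.8]{Hesselink})
this is the dimension of the set of points whose limit at $\infty$ lies in the same
component of the fixed locus. Finitely many such sets cover $\Lambda$, because
$\Lambda$ is projective.

Finally, for a projective variety of dimension $\leq N$ the trace maps identify
$H^{2N}$ with a direct sum of lines, one for each $N$-dimensional irreducible
component, and automorphisms act by permuting the coordinates.
\end{proof}

\section{The two ingredients: constant models and moving modifications}
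\label{Ingredients}

Neither stability nor the condition on the degree plays a role in this section.

\subsection{Higgs bundles with locally constant Higgs field}

We call a Higgs bundle $(\cF,\eta)$ of rank $n$ {\em locally constant} if every point
of $C$ has a Zariski neighborhood $U$ with a trivialization $\cF|_U\cong\cO_U^n$ in
which
\begin{equation}\label{Constant}
\eta=A\otimes\omega,\qquad A\in\mathrm{Mat}_{n\times n}(k),\quad
\omega\text{ a generator of }\Omega|_U.
\end{equation}
This property is preserved by tensoring with a line bundle.

\begin{lemma}\label{Model}
Every nilpotent Higgs bundle $(\cE,\theta)$ of rank $n$ is a Higgs subsheaf of a
locally constant Higgs bundle $(\cF,\eta)$ of rank $n$ with
$\deg\cF\equiv0\bmod n$.
\end{lemma}

\begin{proof}
Choose a line bundle $B$ of degree $g-1$. For $r\geq1$ the bundle
$$\cJ_r:=\bigoplus_{i=0}^{r-1}B^{r-1}\otimes\Omega^{-i}$$
has degree $r(r-1)(g-1)-\binom r2(2g-2)=0$. We give it the Higgs field that vanishes
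on the last summand and is induced by $\Omega^{-i}=\Omega^{-i-1}\otimes\Omega$ on the
others. If $b$ and $\omega$ are local generators of $B$ and $\Omega$, then in the
frame $(b^{r-1}\omega^{-i})_i$ this field is $\omega$ times the nilpotent Jordan
block of size $r$. Hence any direct sum of bundles $\cJ_r$ is locally constant of
degree $0$.

Now let $\omega$ be a non-zero rational $1$-form. Then $\theta/\omega$ is a nilpotent
endomorphism of the generic fiber of $\cE$, which is a vector space over $k(C)$. Let
$r_1,\dots,r_s$ be the sizes of its Jordan blocks and put
$\cJ:=\bigoplus_j\cJ_{r_j}$. A Jordan basis defines an isomorphism from the generic
fiber of $\cE$ to that of $\cJ$, compatible with the Higgs fields. If $D$ is a
divisor bounding its poles, it extends to an injection of Higgs bundles
$\cE\hookrightarrow\cF:=\cJ(D)$, and $\deg\cF=n\deg D$.
\end{proof}

\subsection{Moving a modification along the curve}

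Since the matrix $A$ in \eqref{Constant} does not depend on the point, the same
modification can be performed at every point of $U$:

\begin{lemma}\label{Move}
Let $\cE\subset\cF$ be a Higgs subsheaf of rank $n$ of a locally constant Higgs
bundle $(\cF,\eta)$ of rank $n$. Let $x\in C$ and let $m$ be the length of $\cF/\cE$
at $x$. Then there is an algebraic family $(\cE^y)_{y\in U}$ of Higgs subsheaves of
$\cF$, parameterized by an open neighborhood $U\subset C$ of $x$, such that
$$\cE^x=\cE\qquad\text{and}\qquad\det\cE^y\cong\det\cE\otimes\cO(x-y)^m.$$
\end{lemma}

\begin{proof}
We may assume $m>0$. Let $\cE\subset\cG\subset\cF$ be the Higgs subsheaf that agrees
with $\cF$ at $x$ and with $\cE$ at all other points. Choose a neighborhood $U$ of
$x$ on which $\cG=\cF$, on which we have a trivialization as in \eqref{Constant}, and
on which there is a function $t$ with $dt$ nowhere zero.

Put $R:=k[z]/(z^m)$. For each $y\in U$ the function $t-t(y)$ is a local parameter at
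$y$. Expansion in $z=t-t(y)$ therefore gives a surjection
$$q_y\colon\cG\longrightarrow\cG/\cG(-my)\cong R^n,$$
which commutes with $A$ because the entries of $A$ are constant. Since $\cG/\cE$ has
length $m$ and is supported at $x$, we have $\cE=q_x^{-1}(W)$ for an $R$-submodule
$W\subset R^n$ of codimension $m$. Moreover $AW\subset W$, because $\cE$ is a Higgs
subsheaf and $\omega$ does not vanish at $x$. We define
$$\cE^y:=q_y^{-1}(W)\subset\cG.$$
This is a Higgs subsheaf because $AW\subset W$. The quotient $\cG/\cE^y$ has length
$m$ and is supported at $y$, so that $\det\cE^y\cong(\det\cG)(-my)$. Comparing with
the case $y=x$ gives the formula for the determinant.

To see that the family is algebraic, let $\Delta\subset C\times U$ be the diagonal.
Near $\Delta$ it is defined by the equation $z=t\otimes1-1\otimes t$, which gives an
isomorphism $\cO_{m\Delta}\cong R\otimes_k\cO_U$ over the second factor. Consider the
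kernel of the surjection
$$\pr_C^*\cG\longrightarrow\pr_C^*\cG|_{m\Delta}\cong R^n\otimes_k\cO_U
\longrightarrow(R^n/W)\otimes_k\cO_U.$$
As the quotient is flat over $U$, the kernel is flat over $U$ and restricts to the
vector bundle $\cE^y$ on $C\times\{y\}$. So it is a vector bundle on $C\times U$, and
it is preserved by $\pr_C^*\eta$, again because $AW\subset W$.
\end{proof}

\section{Application to the action of the torsion points}\label{Application}

To keep the determinant fixed in the above family we pass to a cover of the curve.
For $x\in C$ put
$$\widetilde C_x:=\{(y,P)\in C\times\Pic^0(C)\mid P^{n}\cong\cO(y-x)\}.$$
This is the pull-back of the \'etale isogeny $P\mapsto P^n$ along the Abel--Jacobi
map, and its fiber over $x$ is $\{x\}\times\Gamma$. It is classical that a connected
finite \'etale cover of the Jacobian pulls back to a connected cover of $C$
\cite[Proposition 9.1]{Milne}. (Over $\bC$ this says that $\pi_1(C)$ surjects onto
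$\pi_1(\Pic^0(C))=H_1(C,\bZ)$.) Being smooth and connected, the curve
$\widetilde C_x$ is irreducible.

\begin{proposition}\label{Components}
Let $d=\deg L$ be arbitrary. Then $\gamma^d\cdot Z=Z$ for every $\gamma\in\Gamma$ and
every irreducible component $Z$ of $\Lambda$.
\end{proposition}

\begin{proof}
Choose a semistable Higgs bundle $\cE$ whose class lies on $Z$ and on no other
component of $\Lambda$. Choose $\cE\subset\cF$ as in Lemma \ref{Model} and let $m_x$
be the length of $\cF/\cE$ at $x$. Then
$$\sum_{x\in C}m_x=\deg\cF-d\equiv-d\mod n,$$
so that $\gamma^{-d}=\prod_x\gamma^{m_x}$. It therefore suffices to fix $x$, write
$m=m_x$, and prove that $\gamma^{m}\cdot Z=Z$.

Let $(\cE^y)_{y\in U}$ be the family of Lemma \ref{Move}. Using a Poincar\'e bundle
we obtain a family of Higgs bundles
$$(y,P)\longmapsto\cE^y\otimes P^{m},$$
parameterized by the preimage of $U$ in $\widetilde C_x$. Its members are nilpotent,
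because $\cE^y$ and $\cE$ agree at the generic point of $C$. Their determinant is
$$L\otimes\cO(x-y)^m\otimes P^{nm}\cong L.$$
The member at $(x,\gamma)$ is $\cE\otimes\gamma^m$, which is semistable. So the
semistable members are parameterized by an open subset $T\subset\widetilde C_x$
containing $\{x\}\times\Gamma$, and we get a morphism $T\to\Lambda$.

Since $T$ is irreducible, its image is contained in an irreducible component of
$\Lambda$. This component contains $\cE$, the image of $(x,\cO)$, so it is $Z$. Hence
$\cE\otimes\gamma^m$ lies on $Z$. In other words $\cE$ lies on the component
$\gamma^{-m}\cdot Z$, and by the choice of $\cE$ this forces $\gamma^{-m}\cdot Z=Z$.
\end{proof}

\begin{theorem}[{Garc\'{\i}a-Prada--Heinloth--Schmitt \cite[Theorem 1]{GHS}}]
\label{Main}
If $\deg L$ is prime to $n$, then $\Gamma=\Pic^0(C)[n]$ acts trivially on the middle
cohomology $H^{2N}(\cM_n^{L,\sst})=H^{2N}(M)$.
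\end{theorem}

\begin{proof}
Since $(n,d)=1$, every element of $\Gamma$ is a $d$-th power. By Proposition
\ref{Components} the group $\Gamma$ thus acts trivially on the set of irreducible
components of $\Lambda$, and we conclude by Proposition \ref{Middle}.
\end{proof}

\begin{example}[Rank $2$]
Let $\cE=Q'\oplus Q$ be a sum of line bundles, with Higgs field given by a non-zero
map $Q'\to Q\otimes\Omega$ with divisor $D$. In Lemma \ref{Model} we can take
$\cF=(Q\otimes\Omega)\oplus Q$. Then $D=\sum m_x\,x$, and Lemma \ref{Move} moves one
zero of the Higgs field together with its multiplicity. If $d$ is odd, then some
$m_x$ is odd, and moving this zero joins $\cE$ to all of its twists by $2$-torsion
points. For stable $\cE$ this is the reason why the $2^{2g}$-fold covers of symmetric
products of $C$ in \cite[\S7]{Hitchin} are connected.
\end{example}

\begin{remark}
The exponent $d$ in Proposition \ref{Components} cannot be omitted. Suppose that
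$g\geq2$ and that $n$ divides $d$. Nilpotent Higgs bundles for which $\theta$ has
rank $n-1$ at every point are stable. Those with determinant $L$ form an open subset
of $\Lambda$, which contains a twist of $\cJ_n$. On this subset we have
$(\ker\theta)^n\otimes\Omega^{n(n-1)/2}\cong L$, so the class of $\ker\theta$ is
locally constant. The action of $\gamma$ multiplies this class by $\gamma$. Hence no
non-trivial $\gamma$ preserves a component that meets the subset.
\end{remark}

\end{document}
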